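\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\kk}{{\bf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\PaB}{{\bf PaB}}
\newcommand{\PaCD}{{\bf PaCD}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}\,}

\begin{document}

\title[Half twists and Teichm\"uller groupoids]
{Half twists and the Galois action on Teichm\"uller groupoids in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


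\maketitle

\begin{abstract}
We give a short proof that the Galois action on the Teichm\"uller groupoids
in genus zero factors through the Grothendieck--Teichm\"uller group. Such a
groupoid is the quotient of a groupoid of parenthesized braids by the half
twists of all the strands, and Drinfeld's action descends to this quotient.
The Galois action is then computed on two kinds of generators. The same
descent yields the prounipotent and graded versions of the theorem.
\end{abstract}

\section*{Introduction and main results}

For $n\geq 3$, the Teichm\"uller groupoid $T_{0,n}$ consists of the paths in
the moduli space $M_{0,n}$ between the tangential base points given by
maximally degenerate real curves. The group $G_\QQ=\on{Gal}(\Qb/\QQ)$ acts on
its profinite completion $\wh T_{0,n}$. It also maps to the
Grothendieck--Teichm\"uller group $\wh\GT$, by \cite{Dr,Ih}. The two are
related by a theorem of Schneps \cite{Sch}.

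\begin{theorem}\label{thm:1}
The group $\wh\GT$ acts on $\wh T_{0,n}$, and the Galois action is the
composite $G_\QQ\to\wh\GT\to\on{Aut}(\wh T_{0,n})$. The action of $\wh\GT$
fixes the objects and commutes with the permutations of the $n$ marked points.
\end{theorem}

Enriquez \cite{En} constructed this action from universal contractions of
half-balanced braided monoidal categories, and referred to \cite{Sch} for the
comparison with $G_\QQ$. He also proved the next two theorems. Here $l$ is a
prime, $(T_{0,n})_l$ and $T_{0,n}(-)$ are the pro-$l$ and prounipotent
completions, and the automorphism groups are those of Section~\ref{sec:compl}.

\begin{theorem}\label{thm:2}
There are a morphism of group schemes $\GT(-)\to\uAut T_{0,n}(-)$ and a
morphism $G_\QQ\to\on{Aut}((T_{0,n})_l,T_{0,n}(\QQ_l))$, whose first
component is the Galois action on $(T_{0,n})_l$ and whose second component is
the composite $G_\QQ\to\GT(\QQ_l)\to\uAut T_{0,n}(\QQ_l)$.
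\end{theorem}

\begin{theorem}\label{thm:3}
There are a graded prounipotent groupoid $T^{gr}_{0,n}(-)$ and a graded
morphism $\GRT(-)\to\uAut T^{gr}_{0,n}(-)$ with the following property. Each
rational associator defines an isomorphism $T_{0,n}(-)\to T^{gr}_{0,n}(-)$,
which intertwines the actions of $\GT(-)$ and $\GRT(-)$ through the
isomorphism $\GT(-)\to\GRT(-)$ attached to that associator.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems,
including the comparison with $G_\QQ$. We put one marked point at infinity.
Then $T_{0,n}$ is obtained from the parenthesized braids on $n-1$ strands by
declaring a single kind of morphism to be an identity: the half twist $h$ of
all the strands. An element of $\wh\GT$ multiplies $h$ by a power of the full
twist, so its action descends. This step replaces the contractions, the sphere
relations and the cyclic and dihedral quotients of \cite{En}. We need no
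framings and no presentation of $T_{0,n}$, only generators. The Galois action
on these generators is read off from Puiseux expansions, and the symmetry in
all $n$ points follows from the resulting formulas.

Besides standard facts on fundamental groups and their completions, we take
from the literature Drinfeld's action on parenthesized braids, its graded
counterpart, and the morphism $G_\QQ\to\wh\GT$. These are also the starting
point of \cite{En}. They are stated in Subsections \ref{sec:GT} and
\ref{sec:puiseux} and in Section \ref{sec:gr}.

Several ideas are borrowed. It is classical that $\pi_1(M_{0,n})$ is a pure
braid group modulo its center; for the action of $\wh\GT$ on such groups see
\cite{LS}. The formulas for the images of a half twist under $\GT$ and under an
associator appear in \cite[\S7.2, \S8]{En}, and we reprove them. Formulas
of the type (\ref{eq:action}) below are the ``lego'' rules of \cite{HLS}; see
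also \cite[\S2]{LNS}. Computing the Galois action by expanding along a boundary
stratum is the method of Ihara \cite{Ih} and Ihara--Matsumoto \cite{IM}. The
recent papers \cite{BHR,RS,BR} construct actions on operads of ribbon braids
and of surfaces, and \cite{DPP} realizes parenthesized braids in logarithmic
geometry. They concern the gluing operations as well, which we neither use nor
treat.

\section{Teichm\"uller groupoids in genus 0}

\subsection{Words and coordinates}\label{sec:words}

Set $I=\{1,\ldots,n-1\}$. Let $\Conf$ be the variety of families
$(z_i)_{i\in I}$ of distinct points of the affine line, modulo translations.
Putting $z_n=\infty$, we have $M:=M_{0,n}=\Conf/\Gm$.

A {\it word} $w$ is a completely parenthesized ordering of $I$. Its
{\it subwords} are its letters and its parenthesized blocks, including $w$
itself. A {\it node} is a subword which is not a letter. For a node $v\neq w$,
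let $v^+$ be the smallest node strictly containing $v$. Write $v^*$ for $v$
read backwards. Labelling the root by $n$ identifies words with planar
trivalent trees with leaves $1,\ldots,n$. The nodes $v\neq w$ correspond to
the inner edges, and $w^*$ is the mirror image of $w$.

The {\it gap} of a node $v=AB$ is $d_v:=z_j-z_i$, where $i$ is the last letter
of $A$ and $j$ is the first letter of $B$. The gaps are linear coordinates on
$\Conf$, so the ratios
$$
y_v:=d_v/d_{v^+}\qquad(v\neq w)
$$
are coordinates on $M$. We write $F\approx G$ if $F/G$ is a convergent power
series in $y$ with rational coefficients and constant term $1$.

\begin{lemma}\label{lem:chart}
Let $i$ precede $j$ in $w$, and let $v$ be the smallest node containing both.
Then $z_j-z_i=d_vP_{ij}(y)$, where $P_{ij}$ is the sum of $1$ and of distinct
nonconstant monomials. In particular $z_j-z_i\approx d_v$, and $M$ is the open
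subset of $\Gm^{n-3}$ where no $P_{ij}$ vanishes.
\end{lemma}

{\em Proof.} The difference $z_j-z_i$ is the sum of $d_v$ and of the gaps of
some nodes $u\subsetneq v$. The ratio $d_u/d_v$ is the product of the $y_{u'}$
for $u\subseteq u'\subsetneq v$. \hfill\qed\medskip

Thus $M(\CC)$ contains a punctured polydisc $0<|y_v|<\epsilon$. Its real part
$0<y_v<\epsilon$, for $\epsilon$ arbitrarily small, is a tangential base point
$[w]$. The words $w$ and $w^*$ give the same coordinates, so $[w]=[w^*]$. The
groupoid $T:=T_{0,n}$ has one object $[w]$ for each pair $\{w,w^*\}$, and its
morphisms are the homotopy classes of paths in $M(\CC)$. Paths are composed
from right to left.

Coordinates $(s_v)$ with $s_v\approx y_v$ will be called {\it admissible} at
$[w]$. They define the same base point.

\begin{remark}\label{rem:cross}
These are the usual base points, given by cross-ratios. Indeed, take leaves
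$i,j$ in the two branches at one end of the inner edge $v$, and leaves $k,m$ in
the two branches at the other end. Then
$$
\frac{(z_i-z_j)(z_k-z_m)}{(z_i-z_k)(z_j-z_m)}\approx\pm y_v .
$$
To see this, use the symmetries of the left side to assume that $i,j\in v$,
$k\in v^+$ and $m\notin v^+$, and apply Lemma \ref{lem:chart}. So these
cross-ratios, with the signs making them positive on $[w]$, are admissible. In
particular $S_n$ permutes the base points and their admissible coordinates.
\end{remark}

\subsection{Parenthesized braids}

The groupoid $\PaB$ has the words as objects. To a word we attach the
contractible set of real configurations ordered like its letters, and the
morphisms are the homotopy classes of paths in $\Conf(\CC)$ between these sets,
that is, braids. The map $\Conf\to M$ induces a functor
$$
p:\PaB\to T,\qquad w\mapsto[w].
$$
We use the following morphisms. Each takes place inside a subword of an
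ambient word, which is omitted from the notation.
\begin{itemize}
\item The {\it associator} $a$ replaces $(AB)C$ by $A(BC)$. It is the trivial
braid.
\item The {\it braiding} $\beta_{AB}$ replaces $AB$ by $BA$, moving the two
blocks counterclockwise around each other without rotating them. We set
$\tau_{AB}:=\beta_{BA}\beta_{AB}$.
\item The {\it half twist} $h_v$ replaces $v$ by $v^*$, rotating this block
counterclockwise by the angle $\pi$. The {\it full twist} is
$\theta_v:=h_{v^*}h_v$. Both are identities if $v$ is a letter.
\end{itemize}
Braids in disjoint subwords commute. The associator and the braiding commute
with the braids taking place inside $A$, $B$ or $C$. Separating the rotation of
a block from the rotations of its two halves gives
\begin{equation}\label{eq:rec}
h_{AB}=\beta_{A^*B^*}h_Ah_B,\qquad\theta_{AB}=\tau_{AB}\theta_A\theta_B.
\end{equation}
Any two parenthesizations of an ordering are linked by associators, and an Artin
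generator is the half twist of a node with two letters. Hence {\it the
associators and half twists generate $\PaB$}. We keep the same letters for the
images of all these morphisms in $T$.

\begin{lemma}\label{lem:local}
Let $v\neq w$ be a node of $w$, and let $w'$ be the target of $h_v$. Put
$s_v=-y_v$ and $s_u=y_u$ for $u\neq v$. Then $s$ is admissible at $[w']$. In
$T$, the morphisms $h_v$ and $\theta_v$ are the paths along which $y_v$ turns by
$\pi$ and by $2\pi$, the other coordinates being fixed.
\end{lemma}

{\em Proof.} Identify the nodes of $w$ and $w'$ by their sets of letters. The
gaps of $w'$ satisfy $d'_u=-d_u$ for $u\subseteq v$, and $d'_u\approx d_u$
otherwise by Lemma \ref{lem:chart}. This gives the first assertion. To turn $y_v$,
multiply the gaps $d_u$ with $u\subseteq v$ by $e^{i\phi}$ and fix the others.
The block $v$ then rotates rigidly. If $i$ precedes $j$ and they are not both in
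$v$, then $z_j-z_i$ keeps a positive real part by Lemma \ref{lem:chart}, so no
other crossing occurs. \hfill\qed

\section{Completions}\label{sec:compl}

The groupoids $\PaB$ and $T$ are connected, and we complete them by completing
their vertex groups. This gives $\wh T$, $T_l$ and $T(\kk)$ for any
$\QQ$-algebra $\kk$, and likewise for $\PaB$. There are natural continuous
functors $\wh T\to T_l\stackrel{j}{\to}T(\QQ_l)$, see \cite[Appendix A]{HM}.

Functors between profinite groupoids are assumed continuous. Functors between
$\kk$-prounipotent groupoids are assumed algebraic: on vertex groups, they come
from continuous $\kk$-linear morphisms of Lie algebras. We denote by
$\uAut T(\kk)$ the group of algebraic automorphisms of $T(\kk)$ fixing the
objects. The group $\on{Aut}(T_l,T(\QQ_l))$ consists of the pairs
$(\phi,\psi)\in\on{Aut}(T_l)\times\uAut T(\QQ_l)$ with $\psi j=j\phi$.

We treat the profinite and $\kk$-prounipotent cases together, with $R=\wh\ZZ$
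or $R=\kk$ respectively.

\begin{lemma}\label{lem:descent}
After completion, $p$ is surjective on each set of morphisms, $p(h_w)$ is an
identity, and the kernel of $\on{Aut}(w)\to\on{Aut}([w])$ is $\theta_w^R$. A
functor $F$ on the completion of $\PaB$ which takes $h_w$ to an identity for
every word $w$ factors uniquely through $p$.
\end{lemma}

{\em Proof.} The function $z_2-z_1$ gives an isomorphism
$\Conf\simeq M\times\Gm$. The paths $h_w$ and $\theta_w$ are a half turn and a
full turn in the factor $\Gm$. So $p(h_w)$ is an identity and
$\on{Aut}(w)=\on{Aut}([w])\times\theta_w^\ZZ$. Completion preserves this product,
which proves the first sentence.

Choose one word in each pair $\{w,w^*\}$. The functor $F$ kills
$\theta_w=h_{w^*}h_w$, hence $\theta_w^R$. So on the full subgroupoid of the
chosen words we have $F=\bar Fp$ for a unique functor $\bar F$. This subgroupoid
and the $h_w$ generate the whole groupoid, and both $F$ and $\bar Fp$ take $h_w$
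to an identity. Therefore $F=\bar Fp$ everywhere. \hfill\qed

\section{Actions of the Grothendieck--Teichm\"uller group}

\subsection{Action on parenthesized braids}\label{sec:GT}

Let $F_2$ be the free group on $X,Y$. The elements of $\wh\GT$ and of
$\GT(\kk)$ are the invertible elements in the monoid of pairs $g=(\lambda,f)$
such that $\lambda=1+2\nu$ with $\nu\in R$, $f$ lies in the completion of $F_2$,
and
\begin{gather*}
f(X,Y)f(Y,X)=1,\qquad
f(Z,X)Z^\nu f(Y,Z)Y^\nu f(X,Y)X^\nu=1\quad(XYZ=1),\\
f(x_{12},x_{23}x_{24})f(x_{13}x_{23},x_{34})
=f(x_{23},x_{34})f(x_{12}x_{13},x_{24}x_{34})f(x_{12},x_{23}).
\end{gather*}
The $x_{ij}$ are the standard generators of the pure braid group on four
strands. Abelianizing the last relation shows that $f$ has trivial image in the
abelianization.

These relations are designed so that the formulas
\begin{equation}\label{eq:drinfeld}
g(\beta_{AB})=\beta_{AB}\tau_{AB}^\nu,\qquad
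g(a)=a\,f(\tau_{AB},a^{-1}\tau_{BC}a)
\end{equation}
respect the hexagon and pentagon axioms. By the coherence theorem for braided
monoidal categories, {\it the formulas (\ref{eq:drinfeld}), in all ambient words,
define actions of $\wh\GT$ on $\wh\PaB$ and of $\GT(\kk)$ on $\PaB(\kk)$, which
fix the objects and are natural in $\kk$}. This is Drinfeld's action; see
\cite[\S4]{Dr}, \cite{BN} and \cite[Ch.~11]{Fr}. We order the product in $\GT$
so that it is a left action.

\subsection{Action on Teichm\"uller groupoids}

\begin{proposition}\label{prop:action}
There are unique actions of $\wh\GT$ on $\wh T$ and of $\GT(\kk)$ on $T(\kk)$
which are compatible with $p$. They are natural in $\kk$, commute with $S_n$,
and are given on generators by
\begin{equation}\label{eq:action}
g(h_v)=h_v\theta_v^\nu,\qquad g(a)=a\,f(\theta_{AB},a^{-1}\theta_{BC}a).
\end{equation}
\end{proposition}

{\em Proof.} We first prove (\ref{eq:action}) in the completion of $\PaB$. The
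first formula is trivial for a letter. By (\ref{eq:rec}), (\ref{eq:drinfeld})
and induction on the length,
$$
g(h_{AB})=\beta_{A^*B^*}\tau_{A^*B^*}^\nu\,h_A\theta_A^\nu\,h_B\theta_B^\nu
=\beta_{A^*B^*}h_Ah_B\,(\tau_{AB}\theta_A\theta_B)^\nu=h_{AB}\theta_{AB}^\nu .
$$
The arguments of $f$ in (\ref{eq:drinfeld}) and in (\ref{eq:action}) differ by
the factors $\theta_A\theta_B$ and $\theta_B\theta_C$. These commute with each
other and with both arguments. As $f$ is trivial in the abelianization, they do
not change its value, which proves the second formula.

It follows that $pg(h_w)=p(h_w\theta_w^\nu)$ is an identity. By Lemma
\ref{lem:descent}, $pg=\bar gp$ for a unique endofunctor $\bar g$ of the
completion of $T$. Uniqueness shows that $g\mapsto\bar g$ is an action and is
natural in $\kk$.

It remains to see that (\ref{eq:action}) is invariant under $S_n$. In $T$, the
nontrivial morphisms $h_v$ and $\theta_v$ are the half and full turns of one
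admissible coordinate (Lemma \ref{lem:local}), so $S_n$ permutes them by Remark
\ref{rem:cross}. It also permutes the associators and their inverses, since
these are the real paths between two planar trees which differ by the flip of
an inner edge. Finally, the relation $f(X,Y)^{-1}=f(Y,X)$ gives
$g(a^{-1})=a^{-1}f(\theta_{BC},a\theta_{AB}a^{-1})$. So the same rule holds for
$a$ and for $a^{-1}$, the arguments of $f$ being the full twists of the old edge
and of the new one. \hfill\qed

\section{The Galois action}

\subsection{Puiseux expansions}\label{sec:puiseux}

We recall the definition of the action of $G_\QQ$ on $\wh T$; see
\cite[\S15]{De}, \cite{Ih} and \cite{IM}. For a base point $b=[w]$, let $\cA_b$
be the ring of germs along $b$ of holomorphic functions which are algebraic
over $\Qb(M)$ and can be continued analytically along every path in $M(\CC)$.
It is the ring of functions on the universal pro-\'etale cover of $M_{\Qb}$.
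The morphisms $\gamma:b\to b'$ of $\wh T$ are the isomorphisms
$\cA_b\to\cA_{b'}$ of $\Qb[M]$-algebras, ordinary paths acting by analytic
continuation. For fixed $F\in\cA_b$, the map $\gamma\mapsto\gamma F$ is locally
constant.

Each $F\in\cA_b$ has a convergent expansion $\sum_\alpha c_\alpha y^\alpha$ with
$c_\alpha\in\Qb$. The exponents lie in $(\frac1N\ZZ)^{n-3}$ for some $N$ and are
bounded below, and $y^\alpha$ is taken positive on $b$. An element
$\sigma\in G_\QQ$ acts on $\cA_b$ through the coefficients $c_\alpha$, and on
$\wh T$ by
$$
\sigma(\gamma):=\sigma\circ\gamma\circ\sigma^{-1}.
$$
Any admissible coordinates $s$ may be used in place of $y$, because the series
$s^\alpha/y^\alpha$ has rational coefficients.

These definitions apply in particular to
$U={\mathbb P}^1-\{0,1,\infty\}=M_{0,4}$, with the base points $\vec{01}$ and
$\vec{10}$ given by the coordinates $x$ and $1-x$. Let $\xi$ and $\eta$ be the
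counterclockwise full turns of these two coordinates, and let
$c:\vec{01}\to\vec{10}$ be the real segment. Define $f_\sigma\in\wh F_2$ by
\begin{equation}\label{eq:fsigma}
\sigma(c)=c\,f_\sigma(\xi,c^{-1}\eta c).
\end{equation}
The morphism $G_\QQ\to\wh\GT$ of \cite{Dr,Ih} is
$\sigma\mapsto(\chi(\sigma),f_\sigma)$, where $\chi$ is the cyclotomic
character.

\subsection{Action on the generators}

\begin{lemma}\label{lem:galh}
In $\wh T$, we have $\sigma(h_v)=h_v\theta_v^{(\chi(\sigma)-1)/2}$.
\end{lemma}

{\em Proof.} Both sides are identities if $v$ is the whole word. Otherwise, in
the coordinates of Lemma \ref{lem:local}, the morphism $h_v\theta_v^m$ acts by
$$
\sum c_\alpha y^\alpha\mapsto\sum c_\alpha\,(e^{i\pi\alpha_v})^{1+2m}s^\alpha .
$$
This holds for $m\in\ZZ$, hence for $m\in\wh\ZZ$ by continuity. Conjugating the
map with $m=0$ by $\sigma$ raises each root of unity $e^{i\pi\alpha_v}$ to the
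power $\chi(\sigma)$. \hfill\qed

\begin{lemma}\label{lem:gala}
In $\wh T$, we have $\sigma(a)=a\,f_\sigma(\theta_{AB},a^{-1}\theta_{BC}a)$.
\end{lemma}

{\em Proof.} Let $a:w\to w'$ replace the node $v=(AB)C$ by $A(BC)$. We shall
write $a$ as the image of $c$ under a functor which commutes with $G_\QQ$.

{\it Coordinates.} Let $J$ be the set of nodes of $w$ other than $w$ and $AB$.
We identify it with the set of nodes of $w'$ other than $w'$ and $BC$. The two
words have the same gaps. Let $d$ be the gap between $A$ and $B$, let $e$ be
the gap between $B$ and $C$, and put $x=d/(d+e)$. Comparing the coordinates $y$
of $w$ with the coordinates $y'$ of $w'$, we find functions $(q_u)_{u\in J}$
such that
\begin{align*}
y_{AB}&=x/(1-x), & y'_{BC}&=(1-x)/x, \\
y_u&=(1-x)q_u, & y'_u&=xq_u &&\text{for }u\in J\cap\{B,v\},\\
y_u&=q_u, & y'_u&=q_u &&\text{for the other }u\in J.
\end{align*}
Thus $(x,q)$ is admissible at $[w]$, and $(1-x,q)$ is admissible at $[w']$.

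For $r>1$, let $D_r=\{|x|<r\}-\{0,1\}$. There is $\epsilon>0$ such that
\begin{equation}\label{eq:tube}
D_r\times\{0<|q_u|<\epsilon\text{ for all }u\in J\}\subset M(\CC).
\end{equation}
Near $x=0$ and near $x=1$, this follows from Lemma \ref{lem:chart} for $w$ and
for $w'$. On the remaining compact part of the disc $|x|\leq r$, it holds
because at $q=0$ each $P_{ij}$ equals $1$ or $1+y_{AB}=1/(1-x)$.

Keeping $q$ fixed, small and positive, we obtain from (\ref{eq:tube}) a functor
$\iota$ from the fundamental groupoid of $U$ at $\vec{01},\vec{10}$ to $T$. We
extend it to the profinite completions. The path $\iota(c)$ is real, so
$\iota(c)=a$. By Lemma \ref{lem:local}, $\iota(\xi)=\theta_{AB}$ and
$\iota(\eta)=\theta_{BC}$. In view of (\ref{eq:fsigma}), it is enough to prove
that $\sigma(\iota(c))=\iota(\sigma(c))$.

{\it Expansions.} Let $F\in\cA_{[w]}$. Expand it in $(x,q)$ and collect the
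powers of $q$:
$$
F=\sum_\alpha F_\alpha(x)\,q^\alpha .
$$
We claim that $F_\alpha\in\cA_{\vec{01}}$, and that for every profinite path
$\gamma:\vec{01}\to\vec{10}$,
\begin{equation}\label{eq:termwise}
\iota(\gamma)F=\sum_\alpha(\gamma F_\alpha)\,q^\alpha .
\end{equation}

Since $F$ has finitely many branches, there is $N$ such that, on the domain
(\ref{eq:tube}), $F$ is a single-valued holomorphic function of the $q_u^{1/N}$
and of a point of the universal cover of $D_r$. Its Laurent coefficients in
the $q_u^{1/N}$ are holomorphic on that cover. As $r$ is arbitrary, each
$F_\alpha$ continues along every path in $U(\CC)$, and (\ref{eq:termwise}) holds
for ordinary paths.

Moreover, $F_\alpha$ is algebraic over $\Qb(x)$. Indeed, suppose that a Laurent
series in a variable $s$, with coefficients in an extension of a field $K$, is
algebraic over $K(s)$. Divide it by its lowest power of $s$, take a polynomial
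equation for it over $K[s]$ which is not divisible by $s$, and set $s=0$. This
shows that its first coefficient is algebraic over $K$. Subtracting the first
term and repeating, we get the same for all its coefficients. Now apply this
to the variables $q_u^{1/N}$ one after the other.

So $F_\alpha\in\cA_{\vec{01}}$. The coefficients of $q^\alpha$ on the two sides
of (\ref{eq:termwise}) are locally constant in $\gamma$. Since ordinary paths are
dense, the claim follows.

{\it Conclusion.} As both systems of coordinates are admissible, $\sigma$ acts
on the expansions at $[w]$ and at $[w']$ by acting on the coefficient of each
$q^\alpha$. Applying (\ref{eq:termwise}) to $c$ and then to $\sigma(c)$, we get
$$
\sigma\,\iota(c)\,\sigma^{-1}F=\sum_\alpha(\sigma c\,\sigma^{-1}F_\alpha)\,q^\alpha
=\iota(\sigma(c))F .
$$
\hfill\qed

\subsection{Proof of Theorem \ref{thm:1}}

Proposition \ref{prop:action} provides the action of $\wh\GT$. By Lemmas
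\ref{lem:galh} and \ref{lem:gala}, the automorphisms of $\wh T$ defined by
$\sigma$ and by $(\chi(\sigma),f_\sigma)$ agree on the half twists and the
associators. These generate a dense subgroupoid, so the two automorphisms are
equal. \hfill\qed

\subsection{Proof of Theorem \ref{thm:2}}

Proposition \ref{prop:action} provides the morphism $\GT(-)\to\uAut T(-)$. Let
$\phi_\sigma$ be the automorphism of the quotient $T_l$ of $\wh T$ induced by
$\sigma\in G_\QQ$. The image of $\sigma$ in $\GT(\QQ_l)$ is obtained by applying
$\wh\ZZ\to\QQ_l$ and $\wh F_2\to F_2(\QQ_l)$ to $(\chi(\sigma),f_\sigma)$. Let
$\psi_\sigma$ be its action on $T(\QQ_l)$. Both $\phi_\sigma$ and $\psi_\sigma$
are given by (\ref{eq:action}), and the maps between completions of a group are
natural in the group. So $\psi_\sigma j$ and $j\phi_\sigma$ agree on the
generators of $T$. They are $l$-adically continuous, hence equal. The required
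morphism is $\sigma\mapsto(\phi_\sigma,\psi_\sigma)$. \hfill\qed

\section{Graded aspects}\label{sec:gr}

Let $\mathfrak t$ be the Lie algebra over $\QQ$ with generators $t_{ij}=t_{ji}$ of
degree $1$, for $i\neq j\in I$, and relations $[t_{ij},t_{ik}+t_{jk}]=0$ and
$[t_{ij},t_{km}]=0$ for distinct indices. For sets of letters $v,A,B$ with $A,B$
disjoint, put
$$
t_v:=\sum_{\{i,j\}\subset v}t_{ij},\qquad t_{A,B}:=\sum_{i\in A,\,j\in B}t_{ij}.
$$
The element $t_I$ is central, and we set $\mathfrak p:=\mathfrak t/\QQ t_I$. This
is the Lie algebra $\mathfrak p_n$ of \cite{En}, with the generators
$t_{in}=-\sum_{j\in I-\{i\}}t_{ij}$ eliminated.

Let $\PaCD(\kk)$ be the groupoid whose objects are the words and whose sets of
morphisms are all equal to $\exp(\hat{\mathfrak t}^{\kk})$, where
$\hat{\mathfrak t}^{\kk}$ is the degree completion of $\mathfrak t\otimes\kk$.
Composition is the group law. Define $T^{gr}(\kk)=T^{gr}_{0,n}(\kk)$ in the same
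way, with objects $[w]$ and with $\mathfrak p$ in place of $\mathfrak t$. It is a
graded prounipotent groupoid, and there is a projection
$p^{gr}:\PaCD(\kk)\to T^{gr}(\kk)$.

We use the graded counterpart of Subsection \ref{sec:GT}; see \cite[\S5]{Dr},
\cite{BN} and \cite[Ch.~10--11]{Fr}.
\begin{itemize}
\item The group $\GRT(\kk)=\GRT_1(\kk)\rtimes\kk^\times$ acts on $\PaCD(\kk)$,
fixing the objects. The subgroup $\kk^\times$ acts by rescaling the $t_{ij}$, and
conjugation by this subgroup defines the grading of $\GRT$.
\item There exist associators $(\mu,\Phi)$ over $\QQ$ with $\mu\neq0$. Each defines
an isomorphism $j_\Phi:\PaB(\kk)\to\PaCD(\kk)$, which is the identity on objects
and satisfies $j_\Phi(\beta_{AB})=\exp(\mu t_{A,B}/2)$. The corresponding
isomorphism $\GT(\kk)\to\GRT(\kk)$ is $g\mapsto j_\Phi gj_\Phi^{-1}$.
\end{itemize}
\medskip

{\em Proof of Theorem \ref{thm:3}.} We have $t_{AB}=t_{A,B}+t_A+t_B$, and the
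three summands commute. So (\ref{eq:rec}) gives, by induction,
$$
j_\Phi(h_v)=\exp(\mu t_v/2).
$$
Hence $p^{gr}j_\Phi$ takes each $h_w$ to an identity. By Lemma
\ref{lem:descent}, $p^{gr}j_\Phi=k_\Phi p$ for a unique functor
$k_\Phi:T(\kk)\to T^{gr}(\kk)$. It is an isomorphism, because $j_\Phi$ maps the
kernel $\theta_w^\kk$ of $p$ onto the kernel $\exp(\kk t_I)$ of $p^{gr}$.

Let $g\in\GT(\kk)$ act on $T(\kk)$ by $\bar g$. We let
$\gamma=j_\Phi gj_\Phi^{-1}\in\GRT(\kk)$ act on $T^{gr}(\kk)$ by
$\bar\gamma:=k_\Phi\bar gk_\Phi^{-1}$. Then $k_\Phi$ intertwines the two actions,
and
$$
\bar\gamma\,p^{gr}=p^{gr}\gamma .
$$
As $p^{gr}$ is surjective, this identity shows that $\bar\gamma$ is independent
of the associator. It also shows that $\kk^\times$ acts on $T^{gr}(\kk)$ by the
grading automorphisms. The morphism $\GRT(-)\to\uAut T^{gr}(-)$ therefore
commutes with conjugation by $\Gm$, which means that it is graded. \hfill\qed

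\end{document}
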